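# Explicit Sharp Bounds on the Effects of a Program Offer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamat (2024) bounds the effects of offering a program, when choice sets and preferences are both latent, using linear programs that require a finitely supported outcome. I solve this problem analytically when the instrument expands access to a single program. The outcome may have any bounded distribution, there may be any finite number of alternatives and instrument values, and the subgroup of interest may be empty under some admissible distributions. The formulas allow for monotone treatment response and Roy selection, which turn out to give identical bounds. They cover every parameter and specification in Kamat's analysis of Head Start. For all other designs, I give an exact program whose size is linear in the number of outcome values.

## 1 Introduction

The value of a program offer depends on who accepts it and on what they would otherwise have done. Experiments reveal this only in part, because some controls obtain the program elsewhere and outside options are rarely recorded. Kamat (2024) addresses the problem with a model of latent choice sets and preferences.

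His main result, Proposition 1, obtains the identified set for an offer effect from two linear programs. It assumes that the outcome takes finitely many values, say $M$, and that the conditioning event has positive probability under every admissible distribution. With $J$ alternatives, the programs have $M^J$ unknowns for each combination of preferences and choice sets. In his application, test scores are therefore grouped into deciles, and some parameters are left undefined.

In this paper, I remove both conditions and, for the designs that motivate the model, replace the programs with a formula. The difficulty is that restrictions such as $Y(p)\ge Y(d)$ tie together the outcomes of people with different fallback options, whose outcomes in the program are observed only in pooled form. Moreover, the membership and size of the subgroup of interest are unknown. I show that a single priority rule for allocating the observed program outcomes resolves both problems. Its value is an integral of running maxima of observed distribution functions.

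The formula applies to every subgroup when the outcome restriction is absent or holds for everyone. It also applies when the restriction holds for a proportion $\lambda$, provided the fallback option determines which compliers are in the subgroup. For other subgroups, I obtain a formula with at most $2(J-1)$ scalar unknowns per instrument margin, provided the data do not reject the full restriction. In the one remaining case, and in designs with several programs, I obtain an exact program but no formula.

The closest work treats general instrumental variable models. Bai et al. (2026) allow outcome restrictions and possibly empty strata. They characterize the identified set by a linear system when the outcome is finite, and partition its support otherwise. Semenova, Khandamiryan and Korobka (2026) write the bounds as roots of a scalar equation. Their equation is explicit in the sample selection model. For general response types it is built from the values of programs, with the stratum share bounded away from zero. Analytical results are available from trimming (Horowitz and Manski, 1995; Lee, 2009), from selection restrictions (Lee and Salanié, 2020), and from optimal transport in threshold-crossing models (Tan, Blanchet and Syrgkanis, 2026). To my knowledge, none of these gives explicit sharp bounds for latent subgroups under monotone response or Roy selection.

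The method builds on the directional transport of Nutz and Wang (2022), which couples two given marginals subject to $Y\ge X$. See also Arnold, Molchanov and Ziegel (2020) and Côté and Wang (2026). The idea of giving a group the lowest outcomes available to it comes from there. Serving groups in sequence parallels the associativity of shadows in Beiglböck and Juillet (2016) and the greedy algorithm of Edmonds (1970). I use these ideas with several fallback groups, priorities distinct from the order constraint, and partial violations of that constraint. The treatment of ratios follows Dinkelbach (1967).

Section 2 describes the model, Section 3 states the results, Section 4 returns to Head Start, and Section 5 concludes. Proofs are in the Appendix.

## 2 Setup

### 2.1 Model

We observe an outcome $Y$, a choice $D\in\mathcal D$ with $|\mathcal D|=J$, and an instrument $Z$ with support $\{0,\dots,K\}$. Potential outcomes $Y(d)$ lie in a known compact set $\mathcal Y\subset\mathbf R$ with minimum $\underline y$ and maximum $\bar y$. This set may be finite or an interval.

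An individual's *type* $T$ consists of a strict preference $\succ$ on $\mathcal D$ and nonempty choice sets $C(0),\dots,C(K)$. She chooses the best element $D_T(z)$ of $C(z)$, so that $D=D_T(Z)$ and $Y=Y(D)$. Types lie in a known set $\mathcal T$, which can encode any restriction on preferences and choice sets. The program is $p\in\mathcal D$.

**Assumption E.** (Exogeneity) $(T,(Y(d))_{d\in\mathcal D})$ is independent of $Z$.

Fix $\lambda\in[0,1]$ and write $\varepsilon=1-\lambda$. I maintain one of the following two assumptions.

**Assumption MTR($\lambda$).** Given any type, with probability at least $\lambda$, $Y(p)\ge Y(d)$ for all $d$.

**Assumption Roy($\lambda$).** Given any type, with probability at least $\lambda$, $Y(d')\ge Y(d)$ whenever $d'\succ d$.

These restate Kamat's mixture assumptions, and $\lambda=0$ is his baseline model. The explicit formulas also use the following description of the design.

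**Assumption O.** (Offer design) For every type, $C(z)\setminus\{p\}$ is nonempty and does not depend on $z$. If $p\in C(z)$, then $p\in C(z')$ for all $z'>z$.

### 2.2 Examples

Assumption O holds in the Head Start Impact Study, where $C(1)=C(0)\cup\{p\}$. It holds in the Oregon insurance lottery, where winning need not produce an offer. It holds in Kamat's microfinance example if the two options involving a program loan are merged. It also covers waiting lists and other designs with several ordered levels of access.

### 2.3 Defining Average Effects of an Offer

Let $Q$ be the distribution of types and potential outcomes. All of Kamat's parameters have the form

$$
\theta(Q)=\frac{\mathrm{num}(Q)}{\mathrm{den}(Q)}=\frac{E\big[\sum_d g_d(T)Y(d)+h(T)\big]}{E[m(T)]},\tag{1}
$$

where $m\ge0$, and $g_d$ and $h$ vanish wherever $m$ does.

Under Assumption O, let the *fallback* $F$ be the best element of $C(z)\setminus\{p\}$, and let $\Delta=Y(p)-Y(F)$. Call an individual a *taker* if $p\succ F$. An offer changes a taker's outcome by $\Delta$ and has no effect on anyone else. I therefore consider

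$$
\mathrm{num}(Q)=E[g(T)\Delta+h(T)],\qquad g\in\{0,1\},\quad g=0\text{ for non-takers}.\tag{2}
$$

The average effect of an offer has $g=1\{\text{taker}\}$, $h=0$ and $m=1$. The effect on participants has $g=m=1\{\text{taker}\}$ and $h=0$. Take-up has $g=0$, $h=1\{\text{taker}\}$ and $m=1$. Conditioning on a subgroup of types multiplies $g$, $h$ and $m$ by its indicator. Net benefits, measured in outcome units, are obtained by placing costs in $h$.

## 3 Computing the Identified Set

### 3.1 Identification Problem

Let $\mathbf Q$ be the set of distributions that satisfy the maintained assumptions and generate the data. The identified set is

$$
\Theta=\{\theta(Q):Q\in\mathbf Q,\ \mathrm{den}(Q)>0\}.
$$

For nonempty $\mathbf Q$, define

$$
S_\pm(\tau)=\max_{Q\in\mathbf Q}\ \pm\,[\mathrm{num}(Q)-\tau\,\mathrm{den}(Q)].
$$

The following version of Dinkelbach's argument requires neither Assumption O nor a positive denominator.

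**Lemma 1.** *The maxima are attained, and $\Theta$ is empty if and only if $S_+\equiv0$. Otherwise $\Theta$ is an interval with endpoints*

$$
\theta_l=\max\{\tau:S_-(\tau)\le0\},\qquad \theta_u=\min\{\tau:S_+(\tau)\le0\}.
$$

*It contains $\theta_u$ if and only if the left derivative of $S_+$ at $\theta_u$ is negative. It contains $\theta_l$ if and only if the right derivative of $S_-$ at $\theta_l$ is positive.*

The task is thus to evaluate $S_\pm$.

### 3.2 Characterization

Impose Assumption O. An individual's *cohort* $k(T)$ is the first instrument value at which she chooses $p$, or $K+1$ if there is none. Cohort $0$ contains the always-takers, cohorts $1,\dots,K$ the compliers, and cohort $K+1$ those who never enroll.

Write $P_{zd}(y)=\mathrm{Prob}\{Y\le y,D=d\mid Z=z\}$, set to zero for $z\in\{-1,K+1\}$. For $d\ne p$, define

$$
A_k=P_{kp}-P_{k-1,p}\quad(0\le k\le K),\qquad B_{kd}=P_{k-1,d}-P_{kd}\quad(1\le k\le K+1).
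$$

Under the model, $A_k$ is the distribution function of $Y(p)$ on cohort $k$, and $B_{kd}$ is that of $Y(d)$ on its members with fallback $d$. Neither is normalized. Let

$$
q_0=A_0(\bar y),\qquad q_{kd}=B_{kd}(\bar y),\qquad B^\lambda_{kd}=\min\{B_{kd}+\varepsilon q_{kd},\,q_{kd}\},
$$

and let $I_k=E[Y\mid Z=k]-E[Y\mid Z=k-1]$. Inverses denote quantile functions on $\mathcal Y$.

Partition the types into *cells*. Cohort $0$ is one cell, with mass $q_0$. For $k\ge1$, cell $(k,d)$ contains the types in cohort $k$ with fallback $d$, and has mass $q_{kd}$. Given the sign and $\tau$, the parameter enters only through two numbers for each cell $c$:

$$
\beta^j_c=\max\{\pm[h(\omega)-\tau m(\omega)]:\omega\in c,\ g(\omega)=j\},\qquad j=0,1,
$$

where $\max\emptyset=-\infty$. For the effect on participants in a subgroup, for instance, $\beta^1_c=\mp\tau$ if the cell contains such a participant, and $\beta^0_c=0$ if it contains anyone else. Cells that contain no type are omitted from all sums.

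For $1\le k\le K$ and vectors $u,v$ indexed by $d\neq p$, define

$$
\begin{aligned}
V_k(u,v)={}&\sum_d\int\max\{\bar y-x+u_d,\ v_d\}\,dB_{kd}(x)\\
&-\int_{\underline y}^{\bar y}\sup_{s\le y}\Big(A_k(s)-\sum_d\big[B^\lambda_{kd}(s)-B_{kd}(y+u_d-v_d)\big]^+\Big)^+dy,
\end{aligned}\tag{3}
$$

with $B_{kd}(-\infty)=0$ and $B_{kd}(\infty)=q_{kd}$.

**Proposition 1.** *Let Assumptions E and O hold, together with MTR($\lambda$) or Roy($\lambda$), and let the numerator be as in (2).*

*(i) $\mathbf Q$ is nonempty if and only if all $A_k$ and $B_{kd}$ are nondecreasing, every cell with positive mass contains a type in $\mathcal T$, and $A_k\le\sum_dB^\lambda_{kd}$ for $1\le k\le K$.*

*(ii) MTR($\lambda$) and Roy($\lambda$) give the same identified set $\Theta$.*

*(iii) Suppose $\mathbf Q$ is nonempty, and either $\lambda\in\{0,1\}$ or $g$ is constant on each complier cell. Writing $*$ for $K+1$,*

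$$
\begin{aligned}
S_+(\tau)={}&\sum_{k=1}^KV_k(\beta^1_k,\beta^0_k)+\int\max\{y-\underline y+\beta^1_0,\ \beta^0_0\}\,dA_0(y)\\
&+\sum_d\int\max\{\bar y-x+\beta^1_{*d},\ \beta^0_{*d}\}\,dB_{*d}(x),
\end{aligned}\tag{4}
$$

$$
\begin{aligned}
S_-(\tau)={}&\sum_{k=1}^K\big[V_k(\beta^0_k,\beta^1_k)-I_k\big]+\int_0^{q_0}\max\big\{\varepsilon[\bar y-A_0^{-1}(\varepsilon r)]+\beta^1_0,\ \beta^0_0\big\}\,dr\\
&+\sum_d\int_0^{q_{*d}}\max\big\{\varepsilon[B_{*d}^{-1}(q_{*d}-\varepsilon r)-\underline y]+\beta^1_{*d},\ \beta^0_{*d}\big\}\,dr.
\end{aligned}\tag{5}
$$

The first term in (3) is the value obtained if every complier could have program outcome $\bar y$. The second is the smallest loss forced by the observed distribution $A_k$. To achieve it, compliers are served in decreasing order of $Y(F)+v_F-u_F$, and each receives the lowest remaining program outcome that the restrictions permit.

The same rule gives the joint identified set for the fallback-specific effects of Kline and Walters (2016). Fix a complier cohort $k$ and let $\delta_d=E[\Delta\,1\{k(T)=k,F=d\}]$, so that $\delta_d/q_{kd}$ is the average effect in cell $(k,d)$. For $H\subseteq\mathcal D\setminus\{p\}$, define

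$$
\underline\delta(H)=\int_{\underline y}^{\bar y}\Big\{\sup_{s\le y}\Big(A_k(s)-\sum_{d\in H}B^\lambda_{kd}(s)\Big)^+-A_k(y)+\sum_{d\in H}B_{kd}(y)\Big\}\,dy.\tag{6}
$$

**Corollary 1.** *Under the assumptions of Proposition 1, with any $\lambda$ and $\mathbf Q\neq\emptyset$, the identified set for $(\delta_d)_d$ is*

$$
\Big\{\delta:\ \sum_d\delta_d=I_k,\quad \sum_{d\in H}\delta_d\ge\underline\delta(H)\text{ for all }H\Big\}.
$$

*When $\lambda=1$, the lower bound on $\delta_d$ is zero if and only if $A_k-B_{kd}$ is nondecreasing.*

These bounds improve on trimming even after the sign of the effect is imposed. Suppose half of the compliers have fallback $n$ and outcome $0$ there, and half have fallback $a$ and outcome $1$ there. Suppose their program outcomes are $0$ and $2$ in equal proportions. For fallback $a$, trimming and nonnegativity give the interval $[0,1]$. Corollary 1 with $\lambda=1$ identifies the effect as $1$.

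When $0<\lambda<1$ and the subgroup cuts across complier cells, the permitted violations must be divided between those inside and outside it. Let $e=(e_d)_d$ range over $0\le e_d\le\varepsilon q_{kd}$, with $e_d=0$ if $v_d=-\infty$, and read $0\cdot(-\infty)$ as $0$. Let $V_k^e$ be (3) evaluated at $\lambda=1$, with $B_{kd}$ replaced by $\min\{B_{kd},q_{kd}-e_d\}$ and $A_k$ replaced by $(A_k-\sum_de_d)^+$.

**Proposition 2.** *Under the assumptions of Proposition 1, suppose that $0<\lambda<1$, that $\mathbf Q\ne\emptyset$, and that $A_k\le\sum_dB_{kd}$ for $1\le k\le K$. Then (4) and (5) hold for every $g$ in (2), once $V_k(u,v)$ is replaced by*

$$
\max_e\ \inf_{\eta\in\mathbf R_+^{J-1}}\Big\{\sum_de_d(v_d-\lambda\eta_d)+V_k^e(u,v+\varepsilon\eta)\Big\}.
$$

By Proposition 1(i), the extra condition says exactly that the data are compatible with $\lambda=1$.

### 3.3 Other Designs

The next result drops Assumption O and covers every $\lambda$ and every parameter in (1). Give each type $\omega$ a set $R_\omega$ of ordered pairs of alternatives. Assume that, given $T=\omega$, with probability at least $\lambda$ we have $Y(d)\le Y(d')$ for all $(d,d')\in R_\omega$. MTR and Roy are special cases.

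**Proposition 3.** *Under Assumption E and this restriction, $S_\pm(\tau)$ is the maximum of*

$$
\pm\sum_{\omega\in\mathcal T}\Big\{\sum_dg_d(\omega)\int y\,d(G_{\omega d}+G'_{\omega d})(y)+[h(\omega)-\tau m(\omega)]\,\pi_\omega\Big\}
$$

*over probabilities $\pi_\omega$ and distribution functions $G_{\omega d}$, $G'_{\omega d}$ of measures on $\mathcal Y$ with masses $\lambda\pi_\omega$ and $\varepsilon\pi_\omega$, subject to*

$$
G_{\omega d}\ge G_{\omega d'}\ \text{ for }(d,d')\in R_\omega,\qquad \sum_{\omega:D_\omega(z)=d}(G_{\omega d}+G'_{\omega d})=P_{zd}\ \text{ for all }z,d.
$$

*The program is feasible if and only if $\mathbf Q\neq\emptyset$. If the data are supported on a set of $M$ points that includes $\underline y$ and $\bar y$, all the measures may be taken on that set.*

For an empirical distribution, this is a linear program with $|\mathcal T|(2JM+1)$ unknowns, in place of $|\mathcal T|M^J$.

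Some restriction on the design is unavoidable if a tractable formula is wanted. With known two-element choice sets, deciding whether $\mathbf Q$ is empty includes the membership problem for the linear ordering polytope. That problem has no polynomial-time solution unless $\mathrm P=\mathrm{NP}$ (Karp, 1972; Grötschel, Lovász and Schrijver, 1988).

### 3.4 Estimation

Let $\hat S_\pm$ be (4) and (5) evaluated at the sample analogues of $P_{zd}$. These functions are defined even if the sample violates the inequalities in Proposition 1(i). Choose $\bar\tau$ strictly above the logical bound on $|\theta|$, and set

$$
\hat\theta_u=\inf\{|\tau|\le\bar\tau:\hat S_+(\tau)\le0\},\qquad\hat\theta_l=\sup\{|\tau|\le\bar\tau:\hat S_-(\tau)\le0\},
$$

where the infimum and supremum are over $\tau$.

**Proposition 4.** *Suppose the conditions of Proposition 1(iii) hold and $\mathrm{den}(Q)\ge m_0>0$ on $\mathbf Q$. In an i.i.d. sample of size $N$, both $\hat\theta_l-\theta_l$ and $\hat\theta_u-\theta_u$ are $O_p(N^{-1/2})$.*

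No smoothness, binning or tuning parameter is needed.

## 4 Head Start Impact Study

Here $K=1$ and $\mathcal D=\{p,a,n\}$, where $a$ is another preschool and $n$ is home care. Kamat's Table 1 gives $q_0=0.140$, $q_{1a}=0.236$ and $q_{1n}=0.449$. I have not used the restricted microdata, so I report formulas and compare them with his tables.

### 4.1 Effects of a Head Start Offer

By Proposition 1, the identified set for the average effect of an offer is

$$
\Big[\,I_1-\int_0^{\varepsilon q_0}\big(\bar y-A_0^{-1}(r)\big)dr,\quad I_1+\int(y-\underline y)\,dA_0(y)\Big].
$$

This accounts for three features of his Table 2. The MTR and Roy columns coincide, the upper bound of $0.410$ never changes, and the lower bound at $\lambda=1$ equals the intention-to-treat effect of $0.170$.

At $\lambda=0$ the width is exactly $q_0(\bar y-\underline y)$. Replacing the extreme deciles by their midpoints therefore narrows the interval mechanically.

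### 4.2 Heterogeneity by Outside Option

Kamat's nested choice assumption states that $p\succ n$ if and only if $a\succ n$. Under it, a taker has an offer from $a$ exactly when $F=a$. He imposes it in every specification with $0<\lambda<1$, so Proposition 1(iii) covers all specifications in his Tables 2–4.

Under nested choice and $\lambda=1$, the lower bound on the effect for participants with fallback $d$ is

$$
\frac{1}{q_{1d}+q_0}\int_{\underline y}^{\bar y}\Big\{\sup_{s\le y}(A_1-B_{1d})(s)-(A_1-B_{1d})(y)\Big\}\,dy.
$$

Indeed, the complier contribution is at least $\underline\delta(\{d\})$, and all always-takers can be added to the subgroup with a zero effect. He reports $0.072$ for $d=n$ and $0.000$ for $d=a$. By Corollary 1, a zero bound means that $A_1-B_{1a}$ is nondecreasing. This property can hold across deciles and fail for the raw scores, in which case the bound for the raw scores is strictly positive.

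## 5 Conclusion

When an instrument expands access to one program, sharp bounds on the effects of an offer can be read from observed distribution functions, with or without monotone response or Roy selection. Within this design, one case lacks a formula: $0<\lambda<1$, a subgroup that cuts across complier cells, and data that reject $\lambda=1$. Proposition 3 gives the exact identified set there as well.

## Appendix: Proofs

### A.1 Proof of Lemma 1

The set $\mathbf Q$ is convex. It is weakly compact because $\mathcal T\times\mathcal Y^J$ is compact, the data restrictions are weakly closed, and the outcome restriction bounds from below the probability of a closed set within each type. The maps num and den are linear and continuous, so the maxima are attained. Also $|\mathrm{num}|\le c\,\mathrm{den}$ for a constant $c$.

If den vanishes on $\mathbf Q$, then $S_+\equiv0$. Otherwise $S_+(\tau)>0$ for $\tau<-c$. In that case $\Theta$ is a bounded interval, since it is the continuous image of the convex set $\{Q\in\mathbf Q:\mathrm{den}(Q)>0\}$.

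Distributions with a zero denominator have a zero numerator. Hence $S_+(\tau)\le0$ if and only if $\tau\ge\sup\Theta$. By continuity, $S_+(\theta_u)=0$. Thus $\theta_u\in\Theta$ if and only if some maximizer at $\theta_u$ has a positive denominator. The left derivative of $S_+$, a maximum of affine functions over a compact set, is minus the largest denominator among the maximizers. The lower endpoint is symmetric. ∎

### A.2 An Allocation Lemma

Let $A$ be the distribution function of a finite measure on $\mathcal Y$. Let $P$ be any measure under which $Y$ has distribution function $A$. If an event $H$ satisfies $P(H,Y\le s)\le G(s)$ for all $s$, then

$$
P(H^c,Y\le y)\ \ge\ \sup_{s\le y}\big(A(s)-G(s)\big)^+,\tag{A.1}
$$

because $P(H^c,Y\le y)\ge P(H^c,Y\le s)\ge A(s)-G(s)$ for $s\le y$.

Now let $\mu$ be a measure with mass $A(\bar y)$ on a standard Borel space $\Omega$ of individuals, each with a *floor* $b\in[-\infty,\bar y]$. Write

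$$
G_H(s)=\mu(H\cap\{b\le s\}),\qquad L_H(y)=\sup_{s\le y}\big(A(s)-G_H(s)\big)^+.
$$

An *allocation* is a coupling $P$ of $\mu$ and $dA$ with $Y\ge b$.

**Lemma 2.** *Suppose $A\le G_\Omega$.*

*(a) For any finite chain $H_1\subseteq\dots\subseteq H_n$, some allocation satisfies $P(H_i^c,Y\le y)=L_{H_i}(y)$ for all $i$ and $y$.*

*(b) For any measurable $w:\Omega\to[-\infty,\infty]$, the infimum over allocations satisfies*

$$
\inf_P\int_{\underline y}^{\bar y}P(w\le y,\,Y\le y)\,dy=\int_{\underline y}^{\bar y}L_{\{w>y\}}(y)\,dy.
$$

*Proof.* (a) First consider one set $H$. Since $G_H$ is nondecreasing, for $y<y'$,

$$
0\le L_H(y')-L_H(y)\le A(y')-A(y).
$$

Both $L_H$ and $A$ vanish below $\underline y$. So $L_H$ and $A-L_H$ are distribution functions of measures that sum to $dA$.

Taking $s=y$ gives $A-L_H\le G_H$. Since $A-G_H\le G_{H^c}$ and $G_{H^c}$ is nonnegative and nondecreasing, we also have $L_H\le G_{H^c}$. At $\bar y$, the two left sides and the two right sides each sum to $\mu(\Omega)$, so both inequalities are equalities there.

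Couple the floors on $H$ with $d(A-L_H)$ by quantiles, and couple those on $H^c$ with $dL_H$ in the same way. The two inequalities give $Y\ge b$. Drawing $Y$ from the resulting conditional distribution given $b$, separately on $H$ and $H^c$, proves the case $n=1$.

For a longer chain, allocate $d(A-L_{H_1})$ to $H_1$ in this way. The remaining individuals and outcomes satisfy the hypothesis of the lemma, since $L_{H_1}\le G_{H_1^c}$. Apply induction to the chain $H_i\setminus H_1$, $i\ge2$. This gives

$$
P(H_i^c,Y\le y)=\sup_{s'\le s\le y}\Big(\big(A(s')-G_{H_1}(s')\big)^+-G_{H_i\setminus H_1}(s)\Big)^+.
$$

For given $s'$, the best choice is $s=s'$. The right side therefore equals $L_{H_i}(y)$.

(b) The inequality $\ge$ follows from (A.1). For the reverse, clip $w$ to $[\underline y,\bar y]$, which changes neither side. Given $\zeta>0$, choose a finitely valued $w'$ with $w\le w'\le w+\zeta$. Apply (a) to the finite chain of sets $\{w'>y\}$. The resulting allocation satisfies

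$$
\int P(w\le y,Y\le y)\,dy\le\int L_{\{w'>y\}}(y)\,dy+\zeta\mu(\Omega)\le\int L_{\{w>y\}}(y)\,dy+\zeta\mu(\Omega),
$$

because $L_H$ decreases as $H$ grows. Let $\zeta\downarrow0$. ∎

### A.3 Proof of Proposition 1

**Step 1: Reduction to two outcomes.** Write $X=Y(F)$. An individual chooses $p$ when $z\ge k(T)$ and chooses $F$ otherwise. Matching the data is therefore equivalent to

$$
\begin{aligned}
Q\{k(T)=k,\ Y(p)\le y\}&=A_k(y)&&(k\le K),\\
Q\{k(T)=k,\ F=d,\ X\le y\}&=B_{kd}(y)&&(k\ge1).
\end{aligned}\tag{A.2}
$$

Both MTR($\lambda$) and Roy($\lambda$) imply

$$
Q\{\Delta<0,\ T=\omega\}\le\varepsilon\,Q\{T=\omega\}\quad\text{for every taker type }\omega.\tag{A.3}
$$

Conversely, take any law of $(T,X,Y(p))$ satisfying (A.2) and (A.3). For non-takers, reset every potential outcome to $X$. For takers, set $Y(d)=Y(p)$ if $d\succ p$, and $Y(d)=X$ if $p\succ d$. This preserves (A.2) and the parameter. The MTR and Roy inequalities both hold for all non-takers and for all takers with $\Delta\ge0$. Hence the resulting law satisfies both assumptions, which proves (ii).

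Conditions (A.2) and (A.3) do not link different cohorts, or different cells of cohort $K+1$. We may maximize over each separately.

**Step 2: Feasibility.** Fix a complier cohort and drop the index $k$. Write $Y$ for $Y(p)$, and $P$ for the restriction of $Q$ to the cohort. Every complier is a taker, so (A.3) gives

$$
P(F=d,\ Y\le s)\le\min\{B_d(s)+\varepsilon q_d,\ q_d\}=B_d^\lambda(s).\tag{A.4}
$$

Summing over $d$ gives the inequality in (i). The other conditions in (i) are necessary by (A.2).

For sufficiency, index the members of cell $d$ by $r\in(0,q_d)$ with Lebesgue measure, and set $X=B_d^{-1}(r)$. Give them floor $b=X$ if $r\le\lambda q_d$, and $b=-\infty$ otherwise. Then $G_{\{F=d\}}=B_d^\lambda$. Also $A(\bar y)=\sum_dq_d$, since choice probabilities sum to one.

Lemma 2 supplies an allocation. Assigning a single type to each cell then gives (A.2) and (A.3). In cohorts $0$ and $K+1$, use one type per cell and set the unobserved outcome equal to the observed one. This proves (i).

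**Step 3: Compliers.** Within a cell, replace each type by one that has the same $g$ and attains $\beta^g$. This does not lower the objective. It preserves (A.3), because those inequalities can be added.

For $S_+$, put $j=g$ and $(u,v)=(\beta^1,\beta^0)$. For $S_-$, put $j=1-g$ and $(u,v)=(\beta^0,\beta^1)$, and use $-g\Delta=j\Delta-\Delta$ together with $\int\Delta\,dP=I_k$. Apart from the constant $-I_k$, both problems become

$$
\max\int\big[j(Y-X+u_F)+(1-j)v_F\big]\,dP.\tag{A.5}
$$

The maximum is over measures for $(F,X,Y,j)$ with the marginals in (A.2), such that at most a fraction $\varepsilon$ of each group with given $(F,j)$ has $Y<X$. A label $j$ whose intercept is $-\infty$ is unavailable.

Let $w=X+v_F-u_F$. The integrand is at most

$$
\max\{Y-X+u_F,\,v_F\}=\max\{\bar y-X+u_F,\,v_F\}-\int_{\underline y}^{\bar y}1\{w\le y,\ Y\le y\}\,dy.\tag{A.6}
$$

For the floors in Step 2, I claim that

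$$
G_{\{w>y\}}(s)=\sum_d\big[B_d^\lambda(s)-B_d(y+u_d-v_d)\big]^+,\tag{A.7}
$$

and that this bounds $P(w>y,Y\le s)$ for every feasible $P$. There are three cases.

- If $\lambda=1$, the $d$th term is the mass of cell $d$ with $y+u_d-v_d<X\le s$, and $Y\ge X$.
- If $\lambda=0$, it is the whole mass of cell $d$ with $w>y$.
- If $g$ is constant on cells, then $w=\pm\infty$ on each cell. The term is $B_d^\lambda(s)$ when $w=\infty$ and zero when $w=-\infty$, and (A.4) applies.

By (A.1), (A.6) and (A.7), the value of (A.5) is at most $V_k(u,v)$.

Conversely, take any allocation for these floors and choose $j$ to attain the maximum on the left of (A.6). The result is feasible in each case. For $\lambda=1$ nobody has $Y<X$, and for $\lambda=0$ there is no restriction. In the third case the groups are the cells, and only a fraction $\varepsilon$ of each has floor $-\infty$. Lemma 2(b) now shows that the value equals $V_k(u,v)$.

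**Step 4: The remaining cohorts.** For always-takers, $X$ is unobserved and $\Delta\le Y(p)-\underline y$. Setting $X=\underline y$ attains this bound and satisfies (A.3). Choosing the best type for each individual gives the corresponding term of (4). In cohort $K+1$, setting $Y(p)=\bar y$ gives the last term in the same way.

For $S_-$, suppose a mass $\rho$ of always-takers has $g=1$. At most $\varepsilon\rho$ of that mass has $\Delta<0$, and $-\Delta\le\bar y-Y(p)$. The contribution is therefore at most

$$
\int_0^{\varepsilon\rho}\big[\bar y-A_0^{-1}(r)\big]dr+\rho\beta_0^1+(q_0-\rho)\beta_0^0.\tag{A.8}
$$

To attain this, give the type attaining $\beta_0^1$ to the mass $\rho$ with the lowest $Y(p)$, and the type attaining $\beta^0_0$ to the rest. Set $X=\bar y$ for the lowest $\varepsilon\rho$, and $X=Y(p)$ for everyone else.

The integral in (A.8) equals $\int_0^\rho\varepsilon[\bar y-A_0^{-1}(\varepsilon r)]\,dr$, whose integrand is nonincreasing. Maximizing over $\rho$ gives the corresponding term of (5).

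In a cell of cohort $K+1$, the same argument applies with $-\Delta\le X-\underline y$. Individuals are taken in decreasing order of $X$, and the violators receive $Y(p)=\underline y$. ∎

### A.4 Proof of Corollary 1

In the notation above,

$$
\sum_{d\in H}\delta_d=\int_{\underline y}^{\bar y}\Big[\sum_{d\in H}B_d(y)-A(y)+P(F\notin H,\ Y\le y)\Big]dy.
$$

By (A.1) and (A.4), this is at least $\underline\delta(H)$. The identified set is thus a compact convex subset of the stated polytope.

Take weights $\alpha_{d_1}\ge\dots\ge\alpha_{d_n}$ on the fallbacks, and let $H_i=\{d_1,\dots,d_i\}$. On the polytope,

$$
\sum_d\alpha_d\delta_d=\alpha_{d_n}I_k+\sum_{i<n}(\alpha_{d_i}-\alpha_{d_{i+1}})\sum_{d\in H_i}\delta_d.
$$

Lemma 2(a), with the floors of Step 2, attains all the bounds $\underline\delta(H_i)$ at once. Every linear function therefore has the same minimum on both sets, so the sets coincide.

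For $\lambda=1$, let $f=A-B_d$, which vanishes below $\underline y$. The integrand in (6) for $H=\{d\}$ is $\sup_{s\le y}f(s)-f(y)$. It is nonnegative and right-continuous. It vanishes at $\bar y$ by the equality of masses in the proof of Lemma 2(a). Its integral is thus zero exactly when it vanishes everywhere, that is, when $f$ is nondecreasing. ∎

### A.5 Proof of Proposition 2

Only the evaluation of (A.5) changes. For each $e$, consider the following restricted problem. The mass $e_d$ with the highest $X$ in cell $d$ is *exempt*: it has $j=0$ and floor $-\infty$. Everyone else has floor $X$. The non-exempt mass $n_d$ with $j=0$ must satisfy

$$
\lambda e_d\le\varepsilon n_d,\quad\text{or equivalently}\quad e_d\le\varepsilon(e_d+n_d).
$$

Any feasible point of this problem is feasible for (A.5).

Conversely, take a feasible point of (A.5). Declare exempt those with $j=0$ and $Y<X$, and let $e_d$ be their mass in cell $d$. Then $\lambda e_d\le\varepsilon n_d$ and $e_d\le\varepsilon q_d$. I modify this point in two steps.

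First, give the exempt the highest values of $X$ in their cell. The other members had an $X$-distribution function no larger than $\min\{B_d,q_d-e_d\}$. By quantile coupling, they can be given the remaining values without any of their values rising. The objective does not fall, since $X$ has coefficient $-j$.

Second, assign floors as in the restricted problem. They satisfy $G_\Omega\ge\sum_dB_d\ge A$. Everyone in $H=\{j=0\}$ already respects her floor, so (A.1) gives $P(j=1,Y\le y)\ge L_H(y)$. Lemma 2(a) reallocates $Y$ so that equality holds and all floors are respected. This does not lower $\int jY\,dP$.

The value of (A.5) is therefore the maximum over $e$ of the restricted values.

Fix $e$. Without the constraints on $n_d$, the feasible measures form a weakly compact convex set, on which the objective and each $n_d$ are linear and continuous. By the minimax theorem, the restricted value is the infimum over $\eta\ge0$ of the maximum of the objective plus $\sum_d\eta_d(\varepsilon n_d-\lambda e_d)$.

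In this Lagrangian, the exempt contribute $\sum_de_d(v_d-\lambda\eta_d)$, and the others have intercepts $(u,v+\varepsilon\eta)$. Apply (A.6) to the non-exempt, and apply Lemma 2(b) with $w=\infty$ for the exempt. The exempt add $\sum_de_d$ to $G_{\{w>y\}}(s)$, which is equivalent to replacing $A$ by $(A-\sum_de_d)^+$. The non-exempt therefore contribute $V_k^e(u,v+\varepsilon\eta)$. ∎

### A.6 Proof of Proposition 3

Given $Q\in\mathbf Q$, let $\pi_\omega=Q\{T=\omega\}$. Split the measure of type $\omega$ into a part of mass $\lambda\pi_\omega$ on which the ordering holds and a remainder. Their marginal distribution functions $G_{\omega d}$ and $G'_{\omega d}$ satisfy the constraints and give the same objective.

Conversely, given a feasible point, generate the first part of type $\omega$ as $Y(d)=G_{\omega d}^{-1}(r)$ for all $d$, using one uniform $r\in(0,\lambda\pi_\omega)$. All required orderings then hold together. Couple the marginals of the second part arbitrarily. The resulting law belongs to $\mathbf Q$ and gives the same objective.

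Finally, let $\underline y=y_1<\dots<y_M=\bar y$ support the data. On each interval $[y_i,y_{i+1})$, replace every distribution function by its average over that interval. The new measures are supported on these points and have the same masses and first moments. Averaging preserves the constraints, because each $P_{zd}$ is constant on each interval. ∎

### A.7 Proof of Proposition 4

For $|\tau|\le\bar\tau$, the finite intercepts are uniformly bounded. Each term of (4) and (5) is then Lipschitz in the functions $P_{zd}$ under the supremum norm, uniformly in $\tau$:

- For the Stieltjes integrals and $I_k$, this follows by integration by parts.
- For the second term of (3), it follows because suprema, minima and positive parts are nonexpansive.
- For the quantile terms, use the maximum of (A.8) over $\rho/q_0\in[0,1]$, and write its integral as $\int_{\underline y}^{\bar y}\min\{A_0(y),\varepsilon\rho\}\,dy$. For cohort $K+1$, replace $A_0$ by $q_{*d}-B_{*d}$.

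Empirical distribution functions converge uniformly at rate $N^{-1/2}$. Hence

$$
\xi_N=\max_\pm\sup_{|\tau|\le\bar\tau}|\hat S_\pm(\tau)-S_\pm(\tau)|=O_p(N^{-1/2}).
$$

Since $\mathrm{den}\ge m_0$, we have $S_+(\tau)\ge m_0(\theta_u-\tau)$ for $\tau\le\theta_u$, and $S_+(\tau)\le-m_0(\tau-\theta_u)$ for $\tau\ge\theta_u$. With probability tending to one, it follows that $|\hat\theta_u-\theta_u|\le\xi_N/m_0$. The lower endpoint is symmetric. ∎

## References

Arnold, S., I. Molchanov and J. Ziegel (2020). Bivariate distributions with ordered marginals. *Journal of Multivariate Analysis* 177.

Bai, Y., S. Huang, S. Moon, A. Santos, A. Shaikh and E. Vytlacil (2026). Inference for treatment effects conditional on generalized principal strata using instrumental variables. arXiv:2411.05220.

Beiglböck, M. and N. Juillet (2016). On a problem of optimal transport under marginal martingale constraints. *Annals of Probability* 44.

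Côté, B. and R. Wang (2026). Probability of worthwhile effect of monotone-response treatments. arXiv:2607.14414.

Dinkelbach, W. (1967). On nonlinear fractional programming. *Management Science* 13.

Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*.

Grötschel, M., L. Lovász and A. Schrijver (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.

Horowitz, J. and C. Manski (1995). Identification and robustness with contaminated and corrupted data. *Econometrica* 63.

Kamat, V. (2024). Identifying the effects of a program offer with an application to Head Start. *Journal of Econometrics* 240, 105679. Table numbers refer to arXiv:1711.02048.

Karp, R. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*.

Kline, P. and C. Walters (2016). Evaluating public programs with close substitutes: The case of Head Start. *Quarterly Journal of Economics* 131.

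Lee, D. (2009). Training, wages, and sample selection: Estimating sharp bounds on treatment effects. *Review of Economic Studies* 76.

Lee, S. and B. Salanié (2020). Treatment effects with targeting instruments. arXiv:2007.10432.

Nutz, M. and R. Wang (2022). The directional optimal transport. *Annals of Applied Probability* 32.

Semenova, V., G. Khandamiryan and Y. Korobka (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

Tan, J., J. Blanchet and V. Syrgkanis (2026). Partial identification of policy-relevant treatment effects with instrumental variables via optimal transport. arXiv:2604.12263.
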